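\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Explanation}[Theorem]{Explanation}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\car}{car}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\X}{\mathfrak X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Ires}{I_{\mathrm{res}}}

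\begin{document}

\title{On the spectrum of resplendent models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of resplendent models of a complete first order theory, in a finite vocabulary, in every uncountable cardinal $\lambda$. It is $2^\lambda$ if the theory is not superstable, $\min(2^\lambda,\beth_2)$ if it is superstable but not $\aleph_0$-stable, and the number of countable recursively saturated models if it is $\aleph_0$-stable.

The lower bounds in the first two cases are Baldwin's. The new part is a structure theorem: a resplendent model of a superstable theory is determined up to isomorphism by its cardinality and a Scott set. This holds for all superstable theories, including those with the dop or the otop, and for no others.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A countable recursively saturated model is determined by its theory and a Scott set. We prove that for a superstable theory the same two invariants determine the resplendent models of any given cardinality. This supplies the structure half of the spectrum problem for resplendent models.

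Shelah \cite{Sh363} counted the $\kappa$-resplendent models for regular uncountable $\kappa$. They are all saturated if $\kappa\ge\kappa(T)$, and otherwise there are $2^\lambda$ of them in each $\lambda=\lambda^\kappa\ge2^{|T|}$. The structure half is the easy one there, because the models are $\aleph_1$-saturated.

For the original notion of Barwise and Schlipf \cite{BS}, which corresponds to $\kappa=\aleph_0$, it is the non-structure half that was known. Baldwin \cite{Ba} proved that in each uncountable $\lambda$ an unsuperstable theory has $2^\lambda$ resplendent models, and that a superstable theory which is not $\aleph_0$-stable has at least $\min(2^\lambda,\beth_2)$. Resplendent models of $\aleph_0$-stable theories were studied by Knight \cite{Kn}, Buechler \cite{Bu} and Pillay \cite{Pi1}. The upper bound $2^{\aleph_0}$ for those theories is attributed to Baldwin in \cite{Sh363}, and we claim no novelty for that case. For superstable theories in general, Shelah \cite{Sh225} classified the strongly $\aleph_\epsilon$-saturated models. A resplendent model, however, may omit types and strong types, and we know of no earlier upper bound on the number of such models.

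We obtain:
\begin{enumerate}
\item[(A)] the exact spectrum of resplendent models, and with it an outside characterization of superstability (Theorem \ref{main});
\item[(B)] the upper bound $\beth_2$ for the $\aleph_0$-resplendent models, in the sense of \cite{Sh363}, of a countable superstable theory (\ref{shelah});
\item[(C)] the sharpness of Shelah's lower bound $\min(2^\lambda,\beth_2)$ for pseudo-elementary classes, for every strictly superstable countable theory without the finite cover property (\ref{pc}).
\end{enumerate}

The proof uses forking and $p$-weight as in \cite{Shc,Pi2}. It also uses Shelah's stable systems and theorems of Hrushovski, Hrushovski--Shelah and Newelski on regular types, which are stated where they are needed. The coding apparatus of \S1 is standard in the study of models of arithmetic; see \cite{Ka}.

\begin{Notation}
We work with imaginaries in a monster model, and identify a model $M$ with $M^{\rm eq}$. We write $A\ind_CB$ for non-forking independence. An a-model is an $\aleph_\epsilon$-saturated model.

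A strong type over $Z$ is a type $p\in S(\acl Z)$, and $p|B$ is its non-forking extension to $\acl(ZB)$. For a formula with arbitrary parameters, $\varphi(u,b)\in p$ refers to the global non-forking extension. The formula over $\acl Z$ expressing this property of $b$ is $d_p\varphi(b)$.

A stationary type based on a finite set $Z\subseteq M$ is \emph{full in $M$} if $M$ contains a Morley sequence of it over $Z$ of cardinality $\|M\|$. In a superstable theory this does not depend on $Z$.
\end{Notation}

\begin{Definition}\label{resp}
A model $M$ in a recursive vocabulary is \emph{resplendent} if for every finite tuple $a$ from $M$ and every recursive theory $T'$, with finitely many new symbols, which is consistent with ${\rm Th}(M,a)$, the model $(M,a)$ expands to a model of $T'$. Let $\Ires(\lambda,T)$ be the number of resplendent models of $T$ of cardinality $\lambda$, up to isomorphism.
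\end{Definition}

For a finite vocabulary this is equivalent to the definition with single sentences in \cite{BS}; see \cite[Ch.~15]{Ka}.

\section{Resplendency and codings}

\begin{Convention}
$T$ is a complete theory with infinite models, in a recursive vocabulary. The theory itself need not be recursive.
\end{Convention}

Codings and their standard systems are defined in \ref{coding}.

\begin{Theorem}\label{main}
Assume that the vocabulary of $T$ is finite.

\noindent{\rm (1)} The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is superstable;
\item[(ii)] two resplendent models of $T$ of the same cardinality are isomorphic whenever they have codings with the same standard system;
\item[(iii)] $\Ires(\lambda,T)\le\beth_2$ for every $\lambda$;
\item[(iv)] $\Ires(\lambda,T)<2^\lambda$ for some uncountable $\lambda$.
\end{enumerate}
{\rm (2)} For every uncountable $\lambda$,
\[
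\Ires(\lambda,T)=\begin{cases}
2^\lambda&\text{if $T$ is not superstable,}\\
\min(2^\lambda,\beth_2)&\text{if $T$ is superstable and not $\aleph_0$-stable,}\\
\Ires(\aleph_0,T)&\text{if $T$ is $\aleph_0$-stable.}
\end{cases}
\]
\end{Theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from \ref{roomy} and the Main Lemma \ref{ML}. Every resplendent model has a coding, and there are at most $\beth_2$ standard systems, so (ii)$\Rightarrow$(iii). Clearly (iii)$\Rightarrow$(iv). By \cite[Theorem 1]{Ba} we have (iv)$\Rightarrow$(i) and the first line of (2). The second line follows from (iii), the trivial bound $2^\lambda$ and \cite[Theorem 2]{Ba}. The third line is \ref{omega}.
\end{proof}

\begin{Remark}
The vocabulary is taken to be finite only in order to quote \cite{Ba}. Everything proved below holds for recursive vocabularies. Recall also that the countable resplendent models are exactly the countable recursively saturated ones.
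\end{Remark}

\begin{Definition}\label{coding}
(1) A \emph{coding} of $M\models T$ is an expansion $N$ of the home sort of $M$ by $0,1,+,\cdot,<$, a constant $\nu^*$ and a binary predicate $\Sat$, which satisfies:
\begin{enumerate}
\item[(a)] Peano arithmetic, with induction for all formulas of the expanded vocabulary;
\item[(b)] $\nu^*>n$, for each $n<\omega$;
\item[(c)] $\forall\bar x\,[\Sat(\ulcorner\varphi\urcorner,\langle\bar x\rangle)\leftrightarrow\varphi(\bar x)]$, for each formula $\varphi$ in the vocabulary of $T$.
\end{enumerate}
Its \emph{standard system} $\X$ consists of the sets $X\cap\omega$ with $X$ definable in $N$ from parameters. It contains $T$ and is a Scott set. That is, it is closed under joins and Turing reducibility, and every consistent theory in $\X$ has a completion in $\X$.

(2) A sequence $\langle c_i:i<\omega\rangle$ from $M$ is \emph{coded} if some $N$-finite sequence gives, at each place $i<\omega$, the sort of $c_i$ and a real tuple representing $c_i$. A set is \emph{coded} if it is empty or is the range of a coded sequence.

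(3) Given codings of $M$ and $M'$ with the same standard system, an elementary map from a coded subset of $M$ into $M'$ is \emph{coded} if it is empty or sends some coded enumeration of its domain to a coded sequence.
\end{Definition}

\begin{Claim}\label{basic}
Fix codings of $M$ and $M'$ with standard system $\X$. The case $M=M'$ is allowed.
\begin{enumerate}
\item Finite sets and finite unions of coded sets are coded. The type of a coded sequence belongs to $\X$.
\item Let $\Gamma(x_0,x_1,\dots)$ be a consistent set of formulas over a coded sequence. If $\Gamma$ is recursively enumerable (r.e.) in a member of $\X$, then a coded sequence realizes $\Gamma$.
\item The algebraic closure of a coded set is coded.
\item Finite elementary maps are coded. Coded maps are closed under inverses, restrictions to coded sets, and finite unions which are elementary. A coded map extends to a coded map on any larger coded set.
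\end{enumerate}
\end{Claim}

\begin{proof}
(1) The type of a coded sequence is defined in $N$ from its code and $\Sat$. The rest is clear.

(2) Enumerate $\Gamma$ by a function in $\X$, and take codes in $N$ for this function and for the parameters. Consider the statement: ``some sequence of length $n$, of the right sorts, satisfies in the sense of $\Sat$ those of the first $n$ formulas which involve only $x_0,\dots,x_{n-1}$''. It holds in $N$ for all $n<\omega$. By overspill it holds for a nonstandard $n$.

(3) The pairs $(\varphi,k)$ such that $\varphi$ is a formula over the given set with exactly $k$ solutions can be listed from the type of a coded enumeration. Use (2) to enumerate all these solutions.

(4) Suppose $\bar c,\bar d$ are coded and each $c_i$ occurs in $\bar d$. Then the function $i\mapsto\min\{j:c_i=d_j\}$ is in $\X$ by (1). Hence a coded map sends every coded sequence from its domain to a coded sequence, which gives the closure properties. The extension property follows from (1) in $M$ and (2) in $M'$.
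\end{proof}

From now on $T$ is superstable, unless we say otherwise. We isolate the consequence of resplendence that will be used.

\begin{Definition}
$M$ is \emph{roomy} if the following holds. Let $a\in M$, and let $\Gamma(v,y_0,y_1,\dots)$ be a consistent set of formulas over $a$ which is r.e.\ in $\tp(a)$ and implies that $\langle y_i:i<\omega\rangle$ is a non-constant indiscernible sequence. Then in some coding of $M$ there is a coded realization $(e,b_0,b_1,\dots)$ of $\Gamma$ such that the average type of $\langle b_i:i<\omega\rangle$ is full in $M$.
\end{Definition}

\begin{Claim}\label{roomy}
A resplendent model of any $T$ has a coding. If $T$ is superstable, then the model is roomy.
\end{Claim}

\begin{proof}
The axioms for a coding are recursive. Finitely many of them can be satisfied in any countable model, by identifying its universe with $\omega$. This gives the first statement.

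Let $a,\Gamma$ be given. Whenever the enumeration of $\Gamma$ would produce $\gamma$ from oracle answers with conjunction $\delta(a)$, write down $\delta(a)\to\gamma$. The resulting set is r.e., hence recursively axiomatizable, and it is equivalent to $\Gamma$ modulo ${\rm Th}(M,a)$. Let $T'$ have the symbols of a coding, a constant for $e$, and a function $t\mapsto b_t$, where imaginaries are given by codes of representatives. Its axioms are those of a coding, induction for formulas with the new function, $\Gamma(e,b_0,b_1,\dots)$, and indiscernibility of the whole sequence $\langle b_t\rangle$. A countable model realizing $\Gamma$ shows, as before, that $T'$ is consistent with ${\rm Th}(M,a)$. An expansion of $(M,a)$ to a model of $T'$ is as required.
\end{proof}

\begin{MainLemma}\label{ML}
Let $M,M'$ be roomy models of $T$ of the same cardinality.
\begin{enumerate}
\item If they have codings with the same standard system, then $M\cong M'$.
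\item If $T$ is $\aleph_0$-stable and they realize the same types over $\emptyset$, then $M\cong M'$.
\end{enumerate}
\end{MainLemma}

\begin{Explanation}
The proof, in \S4, is a back-and-forth argument of length $\|M\|$. It meets two obstacles.

First, the partial isomorphism has to respect which strong types are realized. So we keep it coded on the algebraic closure of every finite set. But compatible maps on $\acl(ab)$, $\acl(ac)$ and $\acl(bc)$ need not be jointly elementary, even for independent $a,b,c$; see Hrushovski's example in \cite[1.7]{dKM}. The choice on one algebraic closure may therefore be constrained by uncountably many earlier choices, and overspill cannot handle so many. In \S2 we attach auxiliary coded models to finite chains of finite sets, in such a way that only finitely many earlier choices matter at each step.

Second, we have to realize non-forking extensions over large sets. Resplendence gives long indiscernible sequences, but independence is not in general expressed by a recursive theory. In \S3 we show that a semiregular type either is full or has essentially one realization. In both cases the extension step can be carried out.
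\end{Explanation}

\section{Extending coded maps}

\begin{Hypothesis}
$M$ and $M'$ are models of $T$ with fixed codings having the same standard system $\X$.
\end{Hypothesis}

\begin{Claim}\label{generic}
If $C\subseteq D\subseteq M$ are coded, then there is a coded model $K\prec M$ with $C\subseteq K$ and $K\ind_CD$.
\end{Claim}

\begin{proof}
Fix coded enumerations of $C$ and $D$, and let $\xi\in\X$ be their joint type. We first show that the set of formulas over $D$ which do not fork over $C$ is r.e.\ in $\xi$.

Given $\chi(\bar x,y)$, search in $T$ for a $k$ such that there are no $a_i,d_j$ ($i,j<k$) with $\chi(a_i,d_j)\Leftrightarrow j\le i$. For an infinite indiscernible set $\{d_j\}$, if the formulas $\chi(\bar x,d_j)$ are $k$-consistent then they are consistent. Otherwise there would be a largest $l\ge k$ for which they are $l$-consistent. Each set of $l$ indices would then be cut out exactly by some $a$, and this yields the forbidden configuration. So by compactness $\chi(\bar x,d)$ does not divide over $C$ iff for some $\theta(y)\in\tp(d/C)$ and some $n$, there is no sequence $y_1,\dots,y_n$ in $\theta$ for which every $k$ of the formulas $\chi(\bar x,y_i)$ are inconsistent. This condition is r.e.\ in $\xi$.

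Now take infinitely many variables of each sort. Recursively in $\xi$ we build successively stronger formulas over $D$, none forking over $C$. Given $\chi$, we alternate two steps.

To decide the next formula $\psi$ over $D$, wait until one of $\chi\wedge\psi$ and $\chi\wedge\neg\psi$ is enumerated as non-forking, and take it.

To treat the next formula $\psi(y,\bar x)$ over $C$, pass to $\chi\wedge(\exists y\,\psi(y,\bar x)\to\psi(x_*,\bar x))$, with $x_*$ a fresh variable. This does not fork over $C$: if $\bar a\ind_CD$ satisfies $\chi$, a witness can be chosen independent from $D$ over $C\bar a$.

We obtain a complete type over $D$ which is recursive in $\xi$ and does not fork over $C$. By \ref{basic}(2) it has a coded realization. Its range contains $C$ and is a model by the Tarski--Vaught test.
\end{proof}

\begin{Claim}\label{twosided}
Let $g:C\to C'$ be a coded bijection, and let $D\subseteq M$ and $D'\subseteq M'$ be coded. Then $g$ extends to a coded isomorphism $K\to K'$ of models with $K\ind_CD$ and $K'\ind_{C'}D'$.
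\end{Claim}

\begin{proof}
Extend $g^{-1}$ to a coded map $j:C'\cup D'\to M$. By \ref{generic}, choose a coded model $K\supseteq C$ with $K\ind_CD\cup j(D')$. Extend $j^{-1}$ to a coded map on $K\cup j(D')$, and restrict it to $K$.
\end{proof}

Let $S$ be a finite family of finite sets which is hereditary, that is, closed under subsets. Let $\langle K_\sigma:\sigma\in S\rangle$ be a system of sets increasing with $\sigma$. For $E\subseteq S$ put $K_E=\bigcup_{\sigma\in E}K_\sigma$, and let $\partial\sigma$ be the family of proper subsets of $\sigma$. The system is \emph{independent} if
\[
K_E\ind_{K_{E\cap F}}K_F\qquad\text{for all hereditary }E,F\subseteq S.
\]
By forking calculus, it is equivalent to ask that in some listing of $S$ compatible with inclusion, each $K_\sigma$ be independent over $K_{\partial\sigma}$ from the union of the earlier sets.

\begin{Fact}[Shelah]\label{systems}
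Let $\langle K_\sigma:\sigma\in S\rangle$ and $\langle K'_\sigma:\sigma\in S\rangle$ be independent systems of models. If $f_\sigma:K_\sigma\to K'_\sigma$ are isomorphisms increasing with $\sigma$, then $\bigcup_\sigma f_\sigma$ is elementary.
\end{Fact}

\begin{proof}
Induct on $|S|$, and let $\sigma\ne\emptyset$ be maximal in $S$. By the Tarski--Vaught property of stable systems \cite[XII, \S2]{Shc}, the type of $K_{S\setminus\{\sigma\}}$ over $K_{\partial\sigma}$ is finitely satisfiable in $K_{\partial\sigma}$. So it is stationary. By independence on both sides, $f_\sigma$ can be added to the union of the other maps.
\end{proof}

\begin{Definition}\label{scaffold}
(1) A \emph{cell} over an ordinal $\gamma$ is a pair $\sigma=(x,s)$, where $x$ is a finite subset of $\gamma$ and $s$ is a finite, possibly empty, chain of finite subsets of $\gamma$, each of which includes $x$. We regard $\sigma$ as the disjoint union of $x$ and $s$. Thus its subsets are the cells $(x',s')$ with $x'\subseteq x$ and $s'\subseteq s$. Its \emph{carrier} is $\car\sigma=x\cup\bigcup s$. Only finitely many cells have a given carrier.

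(2) A \emph{scaffold} of length $\gamma$ consists of elements $z_\alpha\in M$, $z'_\alpha\in M'$ and finite sets $x_\alpha$ for $\alpha<\gamma$, a well-ordering $<^*$ of the cells over $\gamma$, and a coded bijection $f_\sigma:K_\sigma\to K'_\sigma$ for each cell. We require the following, and the same with primes in $M'$.
\begin{enumerate}
\item[(a)] $\max x_\alpha=\alpha$, and $x_\beta\subseteq x_\alpha$ for $\beta\in x_\alpha$. The element $z_\alpha$ is independent from $\{z_\beta:\beta<\alpha\}$ over $\{z_\beta:\beta\in x_\alpha\setminus\{\alpha\}\}$.
\item[(b)] If $\tau\subsetneq\sigma$ then $\tau<^*\sigma$ and $f_\tau\subseteq f_\sigma$. If $\car\tau\subsetneq\car\sigma$ then $\tau<^*\sigma$.
\item[(c)] $K_{(x,\emptyset)}=Z_x:=\acl\{z_\alpha:x_\alpha\subseteq x\}$, and $f_{(x,\emptyset)}(z_\alpha)=z'_\alpha$ when $x_\alpha\subseteq x$.
\item[(d)] If $\sigma=(x,s)$ and $s\neq\emptyset$, then $K_\sigma$ is a model and $K_\sigma\ind_{K_{\partial\sigma}}D_\sigma$, where
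\[
D_\sigma=Z_{\car\sigma}\cup\bigcup\{K_\tau:\tau<^*\sigma,\ \car\tau\subseteq\car\sigma\}.
\]
\end{enumerate}

(3) The \emph{map} of the scaffold is $f=\bigcup_xf_{(x,\emptyset)}$.
\end{Definition}

Each $D_\sigma$ is a finite union of coded sets, so it is coded. The map $f$ is a directed union. Hence it is an elementary map from $\acl\{z_\alpha:\alpha<\gamma\}$ onto $\acl\{z'_\alpha:\alpha<\gamma\}$, and it is coded on the algebraic closure of each finite subset of its domain. We do not ask that all the maps $f_\sigma$ be jointly elementary. The union of an increasing chain of scaffolds is a scaffold.

\begin{Observation}\label{indep}
Let $S$ be a hereditary family of subsets of one cell $(x,s)$. Suppose that the sets $K_\tau$ for $\tau\in S$ have been chosen in accordance with \ref{scaffold}. Then they form an independent system.
\end{Observation}

\begin{proof}
Call $X\subseteq\gamma$ closed if $x_\alpha\subseteq X$ for all $\alpha\in X$. For finite closed $X,Y$, clause (a) and induction on $\max(X\cup Y)$ show that $\{z_\alpha:\alpha\in X\}$ and $\{z_\alpha:\alpha\in Y\}$ are independent over $\{z_\alpha:\alpha\in X\cap Y\}$. If $E$ is a hereditary family of subsets of $x$, then $\{\alpha:x_\alpha\in E\}$ is closed. So the sets $Z_{x'}$, $x'\subseteq x$, form an independent system.

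List first the members of $S$ with empty chain, and then the others in the order $<^*$. Let $\tau$ be one of the others. Its carrier belongs to $s$, so $Z_x\subseteq D_\tau$. If $\tau_1<^*\tau$ is in $S$ and has a non-empty chain, then its carrier also belongs to $s$. By (b) we get $\car\tau_1\subseteq\car\tau$. Thus $D_\tau$ includes all the earlier sets, and (d) applies.
\end{proof}

\begin{MainClaim}\label{extend}
There is a scaffold of length $0$. If $f$ is the map of a scaffold of length $\gamma$, and $z\in M$, $z'\in M'$ are such that $f\cup\{(z,z')\}$ is elementary, then the scaffold extends to one of length $\gamma+1$ with $z_\gamma=z$ and $z'_\gamma=z'$.
\end{MainClaim}

\begin{proof}
For length $0$, take a coded map on $\acl(\emptyset)$ and extend it to a coded model.

For the successor step, choose $x_\gamma$ as in (a), using superstability. By elementarity it also works for $z'$. This determines all the sets $Z_x$ and $Z'_x$.

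The new cells are those whose carrier $u$ contains $\gamma$. We treat these carriers in a well-order in which $|u|$ is non-decreasing. The cells with carrier $u$ fall into pairs
\[
\sigma=(x,s),\qquad\sigma^+=(x,s\cup\{x\}),\qquad\text{where }x\notin s.
\]
We treat the pairs in lexicographic order of $(|x|,|s|)$, with $\sigma$ just before $\sigma^+$. This defines $<^*$. Topologically, each pair is an elementary expansion of a simplicial complex.

Fix such a pair. For $\tau=(x',s')\subsetneq\sigma$, let $\hat\tau=(x',s'\cup\{x\})$. Each $\hat\tau$ has been treated already. Indeed, either its carrier is smaller than $u$, or $|x'|<|x|$, or it belongs to the pair of $(x,s')$ with $|s'|<|s|$. Every proper subset of $\sigma^+$ other than $\sigma$ is included in some $\hat\tau$.

Each $K_{\hat\tau}$ is a model. By \ref{indep}, the system $\langle K_{\hat\tau}:\tau\subsetneq\sigma\rangle$ is independent, because a hereditary family $E$ of proper subsets of $\sigma$ gives the hereditary family $\{\tau,\hat\tau:\tau\in E\}$. The same holds in $M'$. So by \ref{systems} the union of the maps $f_{\hat\tau}$ is elementary. It is coded, being a finite union. Extend it to a coded bijection $h:H\to H'$, where
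\[
H=\acl\Big(\bigcup_{\tau\subsetneq\sigma}K_{\hat\tau}\Big).
\]
We next define $f_\sigma$ so that $h\cup f_\sigma$ is elementary.

\smallskip\noindent\emph{Case 1: $s=\emptyset$ and $x\ne x_\gamma$.} Since $\gamma\in x$, the set $x$ is not any $x_\alpha$. So $Z_x$ is the algebraic closure of $\bigcup_{x'\subsetneq x}Z_{x'}$. Let $f_\sigma=h\restriction Z_x$.

\smallskip\noindent\emph{Case 2: $s=\emptyset$ and $x=x_\gamma$.} Let $x^-=x\setminus\{\gamma\}$, so that $K_{\partial\sigma}=Z_{x^-}$. Applying \ref{indep} to the proper subsets of $\sigma^+$ gives $z\ind_{Z_{x^-}}H$ and $z'\ind_{Z'_{x^-}}H'$. The maps $h$ and $f$ agree on the algebraically closed set $Z_{x^-}$. By stationarity $h\cup\{(z,z')\}$ is elementary. Extend it to a coded map on $\acl(Hz)$, and let $f_\sigma$ be the restriction to $Z_x$.

\smallskip\noindent\emph{Case 3: $s\neq\emptyset$.} Let $C=\acl(K_{\partial\sigma})\subseteq H$. Apply \ref{twosided} to $h\restriction C$, $D_\sigma$ and $D'_\sigma$, obtaining $f_\sigma:K_\sigma\to K'_\sigma$. Since $H\subseteq\acl D_\sigma$ and $H'\subseteq\acl D'_\sigma$, stationarity over $C$ shows that $h\cup f_\sigma$ is elementary.

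\smallskip
In all three cases $h\cup f_\sigma$ is coded, and its domain lies between $K_{\partial\sigma^+}$ and $\acl(K_{\partial\sigma^+})$. Apply \ref{twosided} to this map, $D_{\sigma^+}$ and $D'_{\sigma^+}$, to obtain $f_{\sigma^+}$. Clauses (b)--(d) now hold for $\sigma$ and $\sigma^+$.
\end{proof}

\section{Dimensions}

Let $\pp$ be a non-orthogonality class of regular types. When $\stp(a/A)$ is $\pp$-simple, $w(a/A)$ denotes its $\pp$-weight. For the following see \cite[V, \S4]{Shc}, \cite[Ch.~7]{Pi2}, or the appendix of \cite{BHHL}.

\begin{Fact}\label{weight}
{\rm (1)} The tuples which are $\pp$-simple over $A$ are closed under concatenation and algebraic closure, and remain $\pp$-simple over any $B\supseteq A$. We have $w(ab/A)=w(a/Ab)+w(b/A)$. Also $w(a/B)\le w(a/A)$, with equality if $a\ind_AB$. Regular types in $\pp$ have weight $1$, and their forking extensions have weight $0$. The types of weight $0$ are those hereditarily orthogonal to $\pp$.

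{\rm (2)} If $K$ is an a-model, $r\in S(K)$ is regular in $\pp$ and $w(a/K)=m$, then there are $K$-independent realizations $g_1,\dots,g_m$ of $r$ with $w(\bar g/Ka)=w(a/K\bar g)=0$.

{\rm (3)} A $\pp$-semiregular type is $\pp$-simple of positive weight, and each of its forking extensions has smaller weight. A type is non-orthogonal to it iff it is non-orthogonal to $\pp$. Semiregularity is invariant under parallelism.

{\rm (4)} If $a\notin\acl A$, then there is $z\in\acl(Aa)\setminus\acl A$ such that $\stp(z/A)$ is $\pp$-semiregular for some $\pp$.
\end{Fact}

\begin{Definition}
A formula $\theta(x)$ over $A=\acl A$ is \emph{tight} for $\pp$ if:
\begin{enumerate}
\item[(i)] each type in $S(A)$ containing $\theta$ either has weight $0$ or is regular in $\pp$;
\item[(ii)] the set $P$ of types of the second kind is closed and non-empty;
\item[(iii)] some formula $\psi(x,c)$ which forks over $A$ is consistent with every member of $P$.
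\end{enumerate}
\end{Definition}

\begin{Fact}\label{geom}
{\rm (1) (Hrushovski--Shelah \cite{HS}, Newelski \cite{Ne}.)} If $\pp$ is not locally modular, then there is a tight formula for $\pp$.

{\rm (2) (Hrushovski \cite{Hr}; see \cite[Ch.~7]{Pi2}.)} If $\pp$ is non-trivial and locally modular, then there is a definable abelian group $G$ whose generic types are regular in $\pp$ and whose other types have weight $0$. Moreover, let $G$ be defined over $K$ and let $a\in G^m$. Then for some $e$ with $w(e/K)=0$, the tuple $a$ lies in a $Ke$-definable coset $C$ of a subgroup of $G^m$ such that $w(b/K)\le w(a/K)$ for all $b\in C$.
\end{Fact}

These are restatements of the cited results. For (1), \cite{HS} provides what is called a $p$-formula in \cite{Ne}, and such a formula satisfies (i) and (ii). Newelski's theorem is that meager types are locally modular. So for some forking formula, the closed set of members of $P$ consistent with it has non-empty interior in $P$. Shrinking $\theta$ gives (iii). For (2), the type of $a$ over the $\pp$-closure of $K$ is the generic type of a coset of a type-definable subgroup. By superstability this subgroup has bounded index in a definable one.

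\begin{Hypothesis}
$M$ is roomy, $Z\subseteq M$ is finite, and $p$ is a $\pp$-semiregular strong type over $Z$, of weight $n$, which is realized in $M$.
\end{Hypothesis}

Automorphisms over $\acl Z$ fix $\pp$, so they preserve weight. Every a-model containing $Z$ carries a regular type in $\pp$.

Call a sequence $\langle b_i:i<\omega\rangle$ in $M$ a \emph{source} if it is indiscernible over $Z$ and coded in some coding of $M$, each $b_i$ is a finite tuple of realizations of $p$, and its average type is full in $M$ and has positive weight.

\begin{Claim}\label{source}
If there is a source, then $p$ is full in $M$.
\end{Claim}

\begin{proof}
We use the coding in which the source is coded. Some tail of the source is a Morley sequence over a finite $A$ with $Z\subseteq A\subseteq M$. Cut this tail into blocks $y_0,y_1,\dots$ of length $n$. They form a coded Morley sequence of a strong type $s$ over $A$, which is full and has weight $m\ge n$. Put $y=y_0$. Choose an a-model $K\supseteq A$ independent from $\{y_i:i<\omega\}$ over $A$, a regular $r\in S(K)$ in $\pp$, and $g_1,\dots,g_m$ for $y$ as in \ref{weight}(2).

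\smallskip\noindent$(*)$ The set $\{\tp(v/\acl(A)y):w(y/Av)>m-n\}$ is closed, for $v$ in any fixed sort.

\smallskip\noindent To see this, note that if $v\ind_{Ay}K\bar g$, then $yv\ind_AK$, and so $w(y/Av)=w(y/Kv)=w(\bar g/Kv)$. The last number exceeds $m-n$ iff $v$ is independent over $K$ from some set of $m-n+1$ of the $g_j$. Not forking over a fixed set is a closed condition. So the set in $(*)$ is the image, under restriction, of a closed set of types over $Ky\bar g$.

\smallskip
By \ref{weight}(2) and conjugation over $K$, there is $a\models p|K$ with $w(a/Kg_1\dots g_n)=0$. Then $w(a/Ky)=0$, so $w(y/Ka)=m-n$. Take $d\in K$ with $ya\ind_{Ad}K$. Then $w(y/Ada)=m-n$. By $(*)$ there is a formula $\chi$ over $\acl A$, true of $(y,a,d)$, such that
\[
y'\models s\ \text{ and }\ \chi(y',a',d')\quad\Longrightarrow\quad w(y'/Ad'a')\le m-n.
\]

Every $y_i$ realizes $s|K$. Hence the set of formulas $\bigcup_i\big(p(x_i)\cup\{\chi(y_i,x_i,v)\}\big)$ is consistent, with $v=d$. Since $p$ is realized in $M$, \ref{basic} shows that this set is realized in $M$, say by elements $a_i$ and $d^*$. Put $B=Ad^*$. Some $y_i$ realizes $s|B$. If $y'\in M$ also realizes $s|B$, then the map which fixes $\acl B$ and sends $y_i$ to $y'$ is coded. Extending it to $a_i$ gives $a'\in M$ realizing $p$ with $\chi(y',a',d^*)$.

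Choose such an $a'$ for each member $y'$ of a Morley sequence of $s|B$ in $M$ of cardinality $\|M\|$. Let $\bar y$ consist of $l$ of these members, and let $\bar a$ consist of the corresponding elements $a'$. Then $w(\bar y/B)=lm$ and $w(\bar y/B\bar a)\le l(m-n)$. By additivity,
\[
w(\bar a/Z)\ge w(\bar a/B)\ge ln.
\]
Since $p$ is semiregular of weight $n$, the tuple $\bar a$ is independent over $Z$.
\end{proof}

Say that $p$ is \emph{loose} if in the monster model there is a sequence $\langle a_i\rangle$ of realizations of $p$, indiscernible over $Z$, such that $w(a_1/Za_0)>0$ but the average type has weight $0$. An example is the generic type of an infinite dimensional vector space over a definable algebraically closed field. The group argument in the next proof is close to the analysis of meager groups in \cite{Ne}.

\begin{Claim}\label{loose}
Suppose that $p$ is loose.
\begin{enumerate}
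\item If $K\supseteq Z$ is an a-model and $r\in S(K)$ is regular in $\pp$, then for some $B\supseteq K$ there are three realizations of $r|B$ which are pairwise independent, but not independent, over $B$.
\item There is a tight formula for $\pp$.
\end{enumerate}
\end{Claim}

\begin{proof}
(1) Take the sequence $\langle a_i\rangle$ independent from $K$ over $Z$, and of length greater than $2^{|K|}$. For some finite $l$, every $a_i$ has weight $0$ over $Za_0\dots a_{l-1}$. Choose a tuple $\bar g_i$ for each $a_i$ as in \ref{weight}(2). Let $\bar x=(x_1,\dots,x_k)$ be a maximal $K$-independent subset of $\bar g_0\dots\bar g_{l-1}$. There are $i\ne j$ such that $\bar g_i$ and $\bar g_j$ have the same type over $\acl(K\bar x)$, and $w(\bar g_j/K\bar g_i)>0$. Suitable corresponding coordinates $y,y'$ then satisfy
\[
(\otimes)\qquad y,y'\models r,\quad w(y/K\bar x)=0,\quad y\equiv_{\acl(K\bar x)}y',\quad w(y'/Ky)=1.
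\]
If $y$ forked with a single $x_i$ over $K$, then so would $y'$, contrary to $w(y'/Ky)=1$. So a minimal dependent subset of $\bar xy$ has at least three members. Add all but three of them to $K$ to form $B$.

(2) By (1), $\pp$ is non-trivial. By \ref{geom}(1) we may assume that it is locally modular. Let $G$ be as in \ref{geom}(2), defined over an a-model $K\supseteq Z$. Obtain $(\otimes)$ for a generic type $r$ of $G$. Let $e$ and $C=(\bar x,y)+S$ be given by \ref{geom}(2), where $S\le G^k\times G$. Thus all members of $C$ have weight at most $k$ over $K$. Let $\pi$ be an automorphism over $\acl(K\bar x)$ with $\pi(y)=y'$. Put
\[
H=\{u:(0,u)\in S\},\qquad E=\{u-u':\exists\bar v\ [(\bar v,u)\in S\wedge(\bar v,u')\in\pi S]\}.
\]
These are definable subgroups of $G$, and $H\le E$.

The group $H$ has infinite index, since otherwise $C$ would contain a tuple of weight $k+1$. The projection of $S$ to $G^k$ has finite index, since the projection of $C$ contains $\bar x$, which is generic over $Ke$. The element $y-y'$ has weight $1$ over $K$, so it is generic over $Ke\pi(e)$. It lies in a coset of $E$ which is definable from $C$ and $\pi C$. Hence $E$ has finite index.

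We show that $E/H$ is connected. Let $L$ be a definable subgroup of finite index with $H\le L\le E$. Then $L_1=\{\bar v:\exists u\in L\ (\bar v,u)\in S\}$ has finite index in $G^k$. So $S+(L_1\times L)$ is a definable subgroup of finite index in $G^{k+1}$. It is therefore defined over $K$, and so it includes $\pi S$. Let $(\bar v,u)\in S$ and $(\bar v,u')\in\pi S$. Then $(0,u-u')\in S+(L_1\times L)$, so $(\bar v_1,u-u'+u_1)\in S$ for some $\bar v_1\in L_1$ and $u_1\in L$. Also $(\bar v_1,u_2)\in S$ for some $u_2\in L$. Subtracting, we get $u-u'\in H+L=L$. Thus $L=E$.

Let $\theta$ define $E/H$, over an algebraically closed set containing $K$ and all the parameters used. The unique generic type of $E/H$ is a non-algebraic image of a generic type of $G$, so it is regular in $\pp$. Every other type in $E/H$ is an image of a non-generic type of $G$, so it has weight $0$. Hence $P$ is a singleton, and (iii) holds with the formula $x=c$ for generic $c$.
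\end{proof}

In the next proof a forking triangle converts a statement about generic elements into a statement about all elements of a definable set. A similar use of non-triviality appears in \cite{HS}.

\begin{Claim}\label{loosesource}
If $p$ is loose, then there is a source.
\end{Claim}

\begin{proof}
\emph{Stage A.} Let $\theta,A,P,\psi(x,c)$ witness tightness. Choose an a-model $K\supseteq AZ$. After conjugating $c$ over $A$, we may assume $c\ind_AK$. Let $P_K$ be the closed set of non-forking extensions to $K$ of members of $P$. Each of them is consistent with $\psi(x,c)$. We arrange that $c$ is a tuple of realizations of $p$.

The set $Y=\{x:\tp(x/K)\in P_K,\ \psi(x,c)\}$ is type-definable, and all its members fork with $c$ over $K$. By superstability, a maximal $K$-independent subset $\{x_1,\dots,x_l\}$ of $Y$ is finite. Choose $c_j\models p|K$ forking with $x_j$ over $K$, and let $c^*=(c_1,\dots,c_l)$. Each member of $Y$ has weight $0$ over $Kc^*$, so it forks with $c^*$ over $K$. By compactness, a single formula over $Kc^*$ which forks over $K$ holds throughout $Y$.

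Renaming, we now have a tuple $c$ of realizations of $p$ and a formula $\psi(x,t)$ over $K$, such that $\psi(x,c)$ forks over $K$ and is consistent with every member of $P_K$. Let $q=\tp(c/K)$.

\smallskip\noindent\emph{Stage B.} Fix $r\in P_K$. By \ref{loose}(1), take $B\supseteq K$ and realizations $x_0,x_1,z$ of $r|B$ which are pairwise independent but dependent. Choose $u_0\models p|K$ forking with $x_0$ over $K$, with $u_0\ind_{Kx_0}Bz$. Then $u_0\models p|Bz$, and both $x_0$ and $x_1$ fork with $u_0$ over $Bz$. Using the definitions of $r$ and $p$, choose:
\begin{itemize}
\item a formula $\chi(v_0,v_1,v_2)$ over $\acl B$, true of $(x_0,x_1,z)$ and implying $\theta(v_0)\wedge\theta(v_1)$, no instance $\chi(b_0,b_1,v_2)$ of which belongs to $r$;
\item a formula $\eta(u,v)$ over $\acl(Bz)$, true of $(u_0,x_0)$ and of $(u_0,x_1)$, no instance $\eta(u,b)$ of which belongs to $p$.
\end{itemize}
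Put
\begin{align*}
U(u)&:=\exists v_0v_1\,[\chi(v_0,v_1,z)\wedge\eta(u,v_0)\wedge\eta(u,v_1)],\\
F(u,t)&:=\exists v\,[\theta(v)\wedge\eta(u,v)\wedge\psi(v,t)].
\end{align*}
Let $I$ be a Morley sequence of $q|Bz$ of length $\omega$. Then:
\begin{enumerate}
\item[$(*)_1$] $U(u)\in p$;
\item[$(*)_2$] $F(u,c')\notin p$ for every $c'\models q$;
\item[$(*)_3$] for \emph{every} $u'$ satisfying $U$ there is $c'\models q|KI$ with $F(u',c')$.
\end{enumerate}

Clause $(*)_1$ holds because $U(u_0)$ is true.

For $(*)_2$, suppose that $u'\models p|Bzc'$ and that $v$ witnesses $F(u',c')$. By the choice of $\eta$, the element $u'$ forks with $v$ over $Bzc'$. So $w(v/Bzc')>0$. As $v$ satisfies $\theta$, this means that $\tp(v/K)\in P_K$ and $v\ind_Kc'$. But $\psi(x,c')$ forks over $K$, a contradiction.

For $(*)_3$, let $v_0,v_1$ witness $U(u')$. We have $w(z/BI)=1$, while $w(z/BIv_0v_1)=0$ by the choice of $\chi$. So some $v\in\{v_0,v_1\}$ has positive weight over $BI$. Then $\tp(v/K)\in P_K$ and $v\ind_KI$. By Stage A there is $c'\models q$ with $\psi(v,c')$. We may take $c'\ind_{Kv}I$, and then $c'\ind_KI$.

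\smallskip\noindent\emph{Stage C.} Display all the parameters, writing $U(u,e_0)$ and $F(u,t,e_0)$. Fix $a\in M$ realizing $p$. Let $\Gamma(v,y_0,y_1,\dots)$ say:
\begin{enumerate}
\item[(a)] $\langle y_i\rangle$ is non-constant and indiscernible over $Z$, and each coordinate of $y_0$ is equivalent to $a$ under every $Z$-definable finite equivalence relation;
\item[(b)] $d_pU(v)$;
\item[(c)] for each $i$ and each formula $\varphi$ over $Z$: if $\varphi(y_i,y_0,\dots,y_{i-1})$, then
\[
\forall u\,\big[U(u,v)\to\exists t\,\big(F(u,t,v)\wedge\neg d_pF(t,v)\wedge\varphi(t,y_0,\dots,y_{i-1})\big)\big].
\]
\end{enumerate}
Only two definitions of $p$ occur here. So $\Gamma$ is over a finite tuple from $M$, and it is r.e.\ in the type of that tuple. By $(*)_1$--$(*)_3$ it is realized by $(e_0,I)$. Since $M$ is roomy, $\Gamma$ has a realization $(e,b_0,b_1,\dots)$ in $M$ which is coded in some coding and whose average type is full. It remains to see that this average has positive weight.

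Let $u'\models p|M$. By (b), $U(u',e)$ holds. By (c) and compactness there is $b$ in the monster model which realizes the average type over $Z\cup\{b_i:i<\omega\}$ and satisfies $F(u',b,e)\wedge\neg d_pF(b,e)$. So $u'$ forks with $b$ over $M$. The tuple $b$ continues the indiscernible sequence, so it consists of realizations of $p$ and is $\pp$-simple over $Z$. Therefore
\[
w(b/Z\cup\{b_i:i<\omega\})\ge w(b/M)>0.\qedhere
\]
\end{proof}

\begin{Conclusion}\label{dich}
Either $p$ is full in $M$, or $w(a'/Za)=0$ for all realizations $a,a'$ of $p$ in $M$.
\end{Conclusion}

\begin{proof}
Suppose $w(a'/Za)>0$. Let $\Gamma$ say that $\langle y_i\rangle$ is non-constant and that both $a,y_0,y_1,\dots$ and $a',y_0,y_1,\dots$ are indiscernible over $Z$. This set is recursive, and a Morley sequence of $p|Zaa'$ realizes it. Let $\langle b_i\rangle$ be a realization given by roominess.

If its average has positive weight, then it is a source. Otherwise $p$ is loose, because
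\[
0<w(a'/Za)\le w(a'/Zb_0)+w(b_0/Za)=2\,w(b_1/Zb_0),
\]
and then \ref{loosesource} gives a source. In either case \ref{source} applies.
\end{proof}

\section{Proof of the Main Lemma}

Let $f$ be an elementary map from an algebraically closed set $X\subseteq M$ into $M'$. Call $f$ \emph{faithful} if for every finite $Z\subseteq X$, it sends each strong type over $Z$ realized in $M$ to a type realized in $M'$.

\begin{Claim}\label{step}
Suppose that $M'$ is roomy, that $f:X\to M'$ is faithful, and that $X$ is the algebraic closure of fewer than $\|M'\|$ elements. If $z\in M$ and $\tp(z/X)$ is semiregular, then there is $z'\in M'$ such that $f\cup\{(z,z')\}$ is elementary.
\end{Claim}

\begin{proof}
Take a finite $Z\subseteq X$ with $z\ind_ZX$. The type $p'=f(\stp(z/Z))$ is semiregular and is realized in $M'$. We need a realization in $M'$ which is independent from $f(X)$ over $f(Z)$. If $p'$ is full, then there is one by superstability.

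Otherwise let $z'\in M'$ be any realization of $p'$. Given a finite $Z_1$ with $Z\subseteq Z_1\subseteq X$, let $z''\in M'$ realize $f(\stp(z/Z_1))$, which is $p'|f(Z_1)$. By \ref{dich}, each of $z',z''$ has weight $0$ over $f(Z)$ and the other. So $w(z'/f(Z_1))=w(z''/f(Z_1))$, and this is the weight of $p'$. By semiregularity $z'\ind_{f(Z)}f(Z_1)$. As $Z_1$ was arbitrary, $z'\ind_{f(Z)}f(X)$.
\end{proof}

\begin{proof}[Proof of \ref{ML}]
(1) By \ref{basic}(4), the map of a scaffold and its inverse are faithful. Let $\lambda=\|M\|$. Suppose that we have a scaffold of length less than $\lambda$, whose map has domain $X$, and let $c\in M\setminus X$. By \ref{weight}(4) there is $z\in\acl(Xc)\setminus X$ whose type over $X$ is semiregular. By \ref{step} and \ref{extend} we can extend the scaffold by $z$. The $U$-rank of $c$ over $Xz$ is smaller than its $U$-rank over $X$, so after finitely many such steps $c$ is in the domain. Symmetrically, any element of $M'$ can be put into the range.

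Start with a scaffold of length $0$, treat the elements of $M$ and $M'$ in a list of length $\lambda$, and take unions at limits. Before the end the length is always less than $\lambda$. The final map is an isomorphism from $M$ onto $M'$.

(2) A roomy model has a coding, so it is $\aleph_0$-homogeneous by \ref{basic}(4). In an $\aleph_0$-stable theory, a strong type over a finite set $Z$ is determined by its restriction to a finite subset of $\acl Z$. Hence every elementary map between algebraically closed subsets of $M$ and $M'$ is faithful, in both directions. Argue as in (1), without scaffolds.
\end{proof}

\begin{Conclusion}\label{omega}
If $T$ is $\aleph_0$-stable, then $\Ires(\lambda,T)=\Ires(\aleph_0,T)$ for every infinite $\lambda$.
\end{Conclusion}

\begin{proof}
Let $D(T)$ be the countable set of complete types over $\emptyset$. By \ref{basic}, a model with a coding realizes exactly the types in its standard system. So the set of types realized in a resplendent model is $D(T)\cap\X$ for some countable Scott set $\X\ni T$. By \ref{ML}(2), it suffices to show that each such set occurs in each cardinality $\lambda$. This is a known kind of construction (compare \cite{Sc}), which we recall.

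We choose an increasing sequence of Ehrenfeucht--Mostowski templates $\Phi_n\in\X$ for $T$, in recursive vocabularies with Skolem functions. At each step we treat one of countably many tasks. For a type in $D(T)\cap\X$, we add constants realizing it. The other tasks are given by a tuple of terms $\bar t(x_1,\dots,x_k)$ and a recursive theory $T'$ as in \ref{resp}, consistent with the type which $\bar t$ has on increasing tuples from the skeleton. For these, we give each new symbol of $T'$ another $k$ arguments. We demand that for each increasing $\bar c$ from the skeleton, fixing these arguments at $\bar c$ yields a model of $T'$ over $\bar t(\bar c)$.

The demands at each step form a theory in $\X$. It is consistent: expand a sufficiently resplendent model of $\Phi_n$ separately for each $\bar c$, add Skolem functions, and use Ramsey's theorem. So it has a completion $\Phi_{n+1}\in\X$. The model generated by a skeleton of cardinality $\lambda$ under $\bigcup_n\Phi_n$ has a resplendent reduct, which realizes exactly $D(T)\cap\X$.
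\end{proof}

\section{Strengthening}

In \cite{Sh363} a model is called $\aleph_0$-resplendent if it satisfies \ref{resp} for all theories $T'$ with finitely many new symbols, recursive or not. Any countable vocabulary can be made recursive, so our results apply to this notion for every countable theory. By \cite{Sh363}, an unsuperstable countable theory has more than $\lambda$ such models in each $\lambda=\lambda^{\aleph_0}$. The following is the complementary statement.

\begin{Conclusion}\label{shelah}
A countable superstable $T$ has at most $\beth_2$ $\aleph_0$-resplendent models in each cardinality. If in addition $T$ is $\aleph_0$-stable, or $D(T)$ is uncountable, then all of them are saturated.
\end{Conclusion}

\begin{proof}
The bound follows from \ref{roomy} and \ref{ML}(1). An $\aleph_0$-resplendent model $M$ realizes all of $D(T)$, and saturated models are $\aleph_0$-resplendent. So the $\aleph_0$-stable case follows from \ref{ML}(2).

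If $D(T)$ is uncountable, fix a binary tree of consistent formulas in which the two successors of each node imply it and contradict each other. Choose a coding of $M$ in which $\nu^*$ codes this tree. Every branch is realized in $M$, so the standard system is $\mathcal P(\omega)$, and $\|M\|\ge2^{\aleph_0}$. By superstability $T$ has a saturated model of cardinality $\|M\|$. The same argument applies to that model, and \ref{ML}(1) shows that it is isomorphic to $M$.
\end{proof}

Let $I(\lambda,T_1,T)$ be the number of reducts, to the vocabulary of $T$, of models of $T_1\supseteq T$ of cardinality $\lambda$, up to isomorphism. If $T$ is not $\aleph_0$-stable, then $I(\lambda,T_1,T)\ge\min(2^\lambda,\beth_2)$ for every countable $T_1$ and uncountable $\lambda$ \cite[VIII, \S1]{Shc}. For superstable $T$ without the finite cover property this bound is attained.

\begin{Claim}\label{pc}
If $T$ is countable and superstable and does not have the finite cover property, then there is a countable $T_1\supseteq T$ such that $I(\lambda,T_1,T)\le\beth_2$ for all $\lambda$.
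\end{Claim}

\begin{proof}
Let $M_0\models T$ have universe $\omega$. Expand it by the usual arithmetic and by its satisfaction relation. Let $T_1$ be the theory of this expansion together with $\{\nu^*>n:n<\omega\}$. A model $N$ of $T_1$ is a coding of its reduct $M$. By \ref{ML} it suffices to show that $M$ is roomy. By \ref{basic}(2), it suffices to show that the average $q$ of any coded non-constant indiscernible sequence $\langle b_i\rangle$ is full.

For each formula $\varphi$, the $\varphi$-part of $q$ is defined by majority vote among $b_0,\dots,b_{k(\varphi)}$, where the function $k$ is recursive in $T$. Fix codes in $N$ for $k$ and for $\langle b_i\rangle$. For $\nu\in N$, use $\Sat$ to define $B_\nu(t)$ by recursion on $t\in N$. It is the least representative which agrees with the majority vote on all instances of the first $\nu$ formulas with parameters in
\[
\{b_i:i<\nu\}\cup\{B_\nu(t'):t'<t\}.
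\]

For standard $\nu$, only finitely many $b_i$ are involved. As $T$ does not have the finite cover property, some first order property of this finite tuple guarantees that the majority scheme is consistent. In the expansion of $M_0$, the recursion is total for every tuple with that property. So the same holds in $N$. By overspill, $B_\nu$ is total for some nonstandard $\nu$. Then each $B_\nu(t)$ realizes $q$ over $\{b_i:i<\omega\}$ and the earlier terms. Hence $q$ is full in $M$.
\end{proof}

\begin{Remark}
For the stronger notion in \ref{shelah}, we have not determined the exact number of models when $T$ is superstable, not $\aleph_0$-stable, and $D(T)$ is countable. In that case we prove only the bound $\beth_2$.
\end{Remark}

\begin{thebibliography}{BHHL}

\bibitem[Ba]{Ba} J.~T. Baldwin, \emph{The spectrum of resplendency}, J. Symbolic Logic 55 (1990).

\bibitem[BS]{BS} J. Barwise and J. Schlipf, \emph{An introduction to recursively saturated and resplendent models}, J. Symbolic Logic 41 (1976).

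\bibitem[BHHL]{BHHL} E. Bouscaren, B. Hart, E. Hrushovski and M.~C. Laskowski, \emph{Non-locally modular regular types in classifiable theories}, arXiv:1910.11404.

\bibitem[Bu]{Bu} S. Buechler, \emph{Resplendency and recursive definability in $\omega$-stable theories}, Israel J. Math. 49 (1984).

\bibitem[dKM]{dKM} T. de Piro, B. Kim and J. Millar, \emph{Constructing the hyperdefinable group from the group configuration}, arXiv:math/0508583.

\bibitem[Hr]{Hr} E. Hrushovski, \emph{Locally modular regular types}, in: Classification Theory (Chicago, 1985), Lecture Notes in Math. 1292, Springer, 1987.

\bibitem[HS]{HS} E. Hrushovski and S. Shelah, \emph{A dichotomy theorem for regular types}, Ann. Pure Appl. Logic 45 (1989).

\bibitem[Ka]{Ka} R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.

\bibitem[Kn]{Kn} J.~F. Knight, \emph{Theories whose resplendent models are homogeneous}, Israel J. Math. 42 (1982).

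\bibitem[Ne]{Ne} L. Newelski, \emph{Meager forking}, Ann. Pure Appl. Logic 70 (1994).

\bibitem[Pi1]{Pi1} A. Pillay, \emph{Regular types in nonmultidimensional $\omega$-stable theories}, J. Symbolic Logic 49 (1984).

\bibitem[Pi2]{Pi2} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[Sc]{Sc} J.~H. Schmerl, \emph{Large resplendent models generated by indiscernibles}, J. Symbolic Logic 54 (1989).

\bibitem[Sh:c]{Shc} S. Shelah, \emph{Classification Theory and the Number of Non-isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem[Sh:225]{Sh225} S. Shelah, \emph{On the number of strongly $\aleph_\epsilon$-saturated models of power $\lambda$}, Ann. Pure Appl. Logic 36 (1987).

\bibitem[Sh:363]{Sh363} S. Shelah, \emph{On spectrum of $\kappa$-resplendent models}, arXiv:1105.3774.

\end{thebibliography}

\end{document}
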